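\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\bf R}}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE ESTIMATES\\[4pt] FOR THE FU-YAU EQUATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the $C^0$, $C^2$, and $C^{2,\eta}$ estimates of Phong, Picard, and Zhang for the Fu-Yau equation in dimension $n$. The implicit function theorem provides a one-parameter family of almost constant solutions, and the strong maximum principle shows that every admissible solution with small normalization belongs to it. The sharp gradient bound, which was a hypothesis of the original $C^2$ estimate, becomes a conclusion.
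\end{abstract}

\section{Introduction}

Fu and Yau \cite{FY} constructed solutions of the Strominger system \cite{S} on torus fibrations over $K3$ surfaces by reducing the system to a scalar equation on the base. They also proposed a version of this equation on a compact K\"ahler manifold $(X,\omega)$ of any dimension $n\geq2$. After constants are absorbed into the data, it reads
\begin{equation}\label{FY}
(n-1)\Delta(e^u-fe^{-u})+2n\alpha\,\sigma_2(i\ddb u)+\mu=0 .
\end{equation}
Here $\alpha>0$ is a constant, and $f$, $\mu$ are smooth functions with $f\geq 0$ and $\int_X\mu=0$. Solutions are subject to an ellipticity condition, and are normalized by prescribing an integral norm $A$ of $e^{-u}$.

\medskip
Phong, Picard, and Zhang \cite{PPZ} established a priori estimates for (\ref{FY}). Their central result is a $C^2$ estimate for small $A$, under the hypothesis that $e^{-u}|Du|^2$ tends to zero with $A$. Its proof applies the maximum principle to a test function of Hou-Ma-Wu type \cite{HMW}, and controls the third order terms with inequalities of Guan, Ren, and Wang \cite{GRW}. It is preceded by a $C^0$ estimate by Moser iteration, and followed by a $C^{2,\eta}$ estimate based on \cite{TWWY}.

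Chu, Huang, and Zhu \cite{CHZ1} later proved a second order estimate for $\sigma_2$ equations with a general positive right hand side, through a study of the largest eigenvalue of the real Hessian. The Fu-Yau equation was then solved in all dimensions, in a more general form, in \cite{CHZ2} and \cite{PPZ2}. The estimates and the uniqueness theorems in these two papers apply to solutions for which $e^{-u}|i\ddb u|$ is already known to be small, a condition which is shown to persist along the method of continuity. For $\alpha<0$, uniqueness and monotonicity in $A$ were obtained without this condition in \cite{CHZ3}. All these proofs differentiate the equation twice and estimate the resulting terms.

\medskip
The purpose of this note is to obtain the estimates of \cite{PPZ} without any such computation. With $u=w-\log\e$, the equation becomes a small perturbation of $\Delta e^w=0$, so it has a curve of solutions $u_\e=-\log\e+O(\e)$. These tend to $+\infty$ as $\e\to0$. Given any admissible solution $u$ with $A$ small, we lower $u_\e$ until it touches $u$. The strong maximum principle forces $u=u_\e$, and hence $\|u+\log A\|_{C^{2,\eta}}\leq CA$. This is Theorem \ref{main}, proved in \S4. It contains the $C^1$, $C^2$, and $C^{2,\eta}$ estimates, with no hypothesis on the gradient. It also gives the non-degeneracy estimate left open in \cite{PPZ} for $n>2$, together with existence and uniqueness (\S5). To our knowledge, for $\alpha>0$, uniqueness among all admissible solutions is new.

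The $C^0$ estimate of \cite{PPZ} is stated for every $A<1$, and with weaker norms of the data. To recover it in that form, we give in \S3 a separate proof which involves no iteration. Sections 4 and 5 do not depend on it.

\medskip
The techniques themselves are well known. The implicit function theorem at large radius was applied to the Strominger system over K\"ahler Calabi-Yau manifolds in \cite{LY,AG,CPY}, and a shift of $u$ which makes $\alpha$ small appears in Huang \cite{H}. Touching a solution with a continuous family is Serrin's sweeping principle (see \cite{Sa}). The level set argument in \S3 follows Talenti \cite{T}, and the use there of ellipticity to absorb the $\sigma_2$ term comes from \cite{FY,PPZ}. What we add is the observation that the perturbative solutions sweep out, and therefore exhaust, all admissible solutions with small $A$.

\section{The Fu-Yau Equation}

Throughout, $X$ is connected, $\omega=ig_{\bar kj}dz^j\wedge d\bar z^k$, and integrals are taken against $\omega^n/n!$, with ${\rm Vol}(X)=1$. We write $D$ for the covariant derivative, $\Delta u=g^{j\bar k}u_{\bar kj}$, and $|Du|^2=g^{j\bar k}u_ju_{\bar k}$. The Riemannian gradient is denoted by $\nabla$, so that $|\nabla u|^2=2|Du|^2$. Symmetric functions of eigenvalues are taken with respect to $g$.

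A function $u\in C^2(X)$ is called {\it admissible} if
\begin{equation}\label{ell}
\tilde g_{\bar kj}=(n-1)(e^u+fe^{-u})g_{\bar kj}+2n\alpha\big((\Delta u)g_{\bar kj}-u_{\bar kj}\big)>0 .
\end{equation}
The normalization is
\begin{equation}\label{norm}
\Big(\int_Xe^{-\gamma u}\Big)^{1/\gamma}=A,\qquad \gamma=4(n-1).
\end{equation}
In particular,
\begin{equation}\label{minmax}
\min_Xu\leq-\log A\leq\max_Xu .
\end{equation}
These are the conditions of \cite{PPZ}, where (\ref{FY}) is also rewritten as an equivalent equation for $\sigma_2(g')$, with
\[
g'_{\bar kj}=(e^u+fe^{-u})g_{\bar kj}+2n\alpha u_{\bar kj}.
\]
Since $\tilde g=\sigma_1(g')g-g'$ and $\sigma_1(g')^2=|g'|^2+2\sigma_2(g')$, the cone condition $g'\in\Gamma_2$, that is $\sigma_1(g')>0$ and $\sigma_2(g')>0$, implies (\ref{ell}). We shall assume only (\ref{ell}).

\subsection{The tensors $T^{j\bar k}$ and $F^{j\bar k}$}

Set
\begin{equation}\label{TF}
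T^{j\bar k}[u]=(\Delta u)g^{j\bar k}-g^{j\bar p}g^{q\bar k}u_{\bar pq},\qquad
F^{j\bar k}[u]=(n-1)(e^u+fe^{-u})g^{j\bar k}+2n\alpha T^{j\bar k}[u].
\end{equation}
Thus $F^{j\bar k}$ is $\tilde g$ with its indices raised, and is positive definite when $u$ is admissible. The expression $T^{j\bar k}[u]v_{\bar kj}$ is symmetric and bilinear in $u$ and $v$. Moreover,
\begin{equation}\label{div}
T^{j\bar k}[u]u_{\bar kj}=2\sigma_2(i\ddb u),\qquad D_jT^{j\bar k}[u]=0 .
\end{equation}
The second identity holds for smooth $u$, because $D_ju_{\bar pq}=D_qu_{\bar pj}$ on a K\"ahler manifold. It follows that $\int_X\sigma_2(i\ddb u)=0$ for smooth $u$, and by approximation for all $u\in C^2(X)$.

\subsection{Classical results}

Besides the implicit function theorem, Sard's theorem, and the coarea formula, we use the following facts.

\begin{itemize}
\item[(a)] For $0<\eta<1$, let $C_0^{k,\eta}$ be the space of real functions in $C^{k,\eta}(X)$ with integral zero. Then $\Delta:C_0^{2,\eta}\to C_0^{0,\eta}$ is an isomorphism, by Schauder theory.

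\item[(b)] Let $L$ be a real linear second order elliptic operator on $X$ with continuous coefficients. If $h\in C^2(X)$, $h\geq0$, $Lh=0$, and $h$ vanishes somewhere, then $h\equiv0$. This is Hopf's strong maximum principle \cite[Theorem 3.5]{GT}. The sign of the zeroth order coefficient $q$ is irrelevant, since $(L-\max(q,0))h\leq0$.

\item[(c)] If $\Omega\subset X$ is open with smooth boundary and has volume $V$, then ${\rm Area}(\partial\Omega)\geq c\min(V,1-V)^{1-\frac1{2n}}$, where $c>0$ depends only on $(X,\omega)$. This is the isoperimetric inequality \cite{C}.

\item[(d)] A $C^2$ solution of a smooth second order equation which is elliptic at that solution is smooth \cite[Lemma 17.16]{GT}. In particular, admissible solutions of (\ref{FY}) are smooth.
\end{itemize}

\section{The $C^0$ Estimate}

The following statement contains Theorem 1 of \cite{PPZ}.

\begin{theorem}\label{C0}
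There is a constant $C_0$, depending only on $(X,\omega)$, $\|f\|_{C^2}$, and $\|\mu\|_{L^\infty}$, such that every admissible solution of (\ref{FY}) satisfying (\ref{norm}) with $A<1$ obeys
\begin{equation}
e^{-\inf u}\leq C_0A,\qquad e^{\sup u}\leq C_0A^{-1}.
\end{equation}
\end{theorem}

\noindent{\it Proof.} In this proof, $c$, $C$, and $K$ are positive constants with the same dependence as $C_0$. Put $\rho=e^u$, $a=\min\rho$, and $b=\max\rho$. By (\ref{div}), the equation says that $D_jY^j=-\mu$, where
\begin{align*}
Y^j&=(n-1)g^{j\bar k}\partial_{\bar k}(e^u-fe^{-u})+n\alpha T^{j\bar k}u_{\bar k}\\
&=\tfrac12F^{j\bar k}u_{\bar k}+(n-1)g^{j\bar k}\Big(\tfrac12(e^u+fe^{-u})u_{\bar k}-e^{-u}f_{\bar k}\Big).
\end{align*}
Hence the real vector field $Z={\rm Re}(Y^j\partial_j)$ satisfies ${\rm div}\,Z=-\mu$.

Since $f\geq0$, Taylor's formula along geodesics gives $0\leq f-s|\nabla f|+\frac12s^2\sup|\nabla^2f|$ for every $s\in\R$. This yields Glaeser's inequality \cite{G}, namely $|Df|^2\leq Kf$. Together with $F^{j\bar k}>0$, it implies
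\begin{equation}\label{coercive}
\langle Z,\nabla\rho\rangle\geq\frac{n-1}2\Big(|D\rho|^2+f|Du|^2-2|Df||Du|\Big)\geq\frac{n-1}2\big(|D\rho|^2-K\big).
\end{equation}

Let $V(t)={\rm Vol}\{\rho<t\}$ and $m=\min(V,1-V)$. Almost every $t\in(a,b)$ is a regular value of $\rho$. For such $t$, the coarea formula and the divergence theorem give
\[
V'(t)=\int_{\{\rho=t\}}\frac1{|\nabla\rho|},\qquad
\int_{\{\rho=t\}}\frac{\langle Z,\nabla\rho\rangle}{|\nabla\rho|}=-\int_{\{\rho<t\}}\mu\leq\|\mu\|_{L^\infty}m(t),
\]
where we used $\int_X\mu=0$. Thus (\ref{coercive}) gives $\int_{\{\rho=t\}}|\nabla\rho|\leq C(V'+m)$. Set $y=m^{1-\frac1{2n}}\geq m$. By (c) and the Cauchy-Schwarz inequality,
\[
c\,y^2\leq{\rm Area}\{\rho=t\}^2\leq V'\int_{\{\rho=t\}}|\nabla\rho|\leq CV'(V'+y),
\]
and therefore $V'\geq cy$.

Now let $H(s)=\int_0^s\min(r,1-r)^{\frac1{2n}-1}dr$, so that $H(s)\leq Cs^{\frac1{2n}}$ on $[0,1]$. The function $H\circ V$ is nondecreasing on $[a,b]$, vanishes at $a$, and has derivative at least $c$ almost everywhere. Hence $c(t-a)\leq V(t)^{\frac1{2n}}$ on $[a,b]$. Since $V\leq1$, and $V(t)=1$ for $t>b$, we conclude that
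\begin{equation}\label{growth}
b-a\leq C,\qquad V(t)\geq c(t-a)^{2n}\quad\hbox{for }a\leq t\leq a+1 .
\end{equation}

It remains to bound $a$ from below. Suppose that $a<\frac12$. As $\gamma\geq2n$, we have $V(t)\geq ct^\gamma$ on $[2a,1]$, and so
\[
1>A^\gamma=\gamma\int_0^\infty t^{-\gamma-1}V(t)\,dt\geq c\log\frac1{2a}.
\]
Thus $a\geq c$ in all cases. By (\ref{minmax}) and (\ref{growth}), we get $a\leq A^{-1}\leq b\leq a+C\leq C_0a$, which gives both estimates. Q.E.D.

\section{The $C^1$, $C^2$, and $C^{2,\eta}$ Estimates}

Fix $0<\eta<1$. From now on, a constant is called {\it uniform} if it depends only on $(X,\omega)$, $\alpha$, $\eta$, and upper bounds for $\|f\|_{C^{2,\eta}}$ and $\|\mu\|_{C^{0,\eta}}$. The constants implicit in $O(\cdot)$ are uniform.

\begin{theorem}\label{main}
There are uniform constants $0<A_0<1$ and $C$ such that every admissible solution $u$ of (\ref{FY}) satisfying (\ref{norm}) with $A\leq A_0$ obeys
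\begin{equation}\label{est}
\|u+\log A\|_{C^{2,\eta}(X)}\leq CA .
\end{equation}
Furthermore,
\begin{equation}\label{est2}
e^{-u}|Du|^2\leq CA^3\leq1,\qquad \frac{n-1}{2A}\,g\leq\tilde g\leq\frac{2(n-1)}A\,g .
\end{equation}
\end{theorem}

The first inequality in (\ref{est2}) gives the $C^1$ estimate of \cite[Theorem 2]{PPZ}, and shows that the gradient hypothesis of \cite[Theorem 3]{PPZ} always holds. The second is the conclusion of that theorem, with a constant depending only on $n$ and $A$. The statements in \cite{PPZ} do not specify how the smallness threshold for $A$ depends on the data; here it depends on the H\"older norms listed above. Finally, in \cite[Theorem 4]{PPZ} a $C^{2,\eta}$ bound for some $\eta$ is deduced in the setting of the $C^2$ estimate. By (\ref{est}) and (\ref{minmax}), we have $\|u\|_{C^{2,\eta}}\leq\|u\|_{L^\infty}+C$ in that setting for each $\eta$.

\medskip
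The proof rests on two lemmas.

\begin{lemma}\label{family}
There are uniform constants $0<\e_0<1$ and $C_1$, with $C_1\e_0\leq\frac12$, and a $C^1$ curve $[0,\e_0]\ni\e\mapsto w_\e\in C^{2,\eta}(X)$ such that
\begin{equation}\label{w}
\|w_\e\|_{C^{2,\eta}}\leq C_1\e,\qquad\|\partial_\e w_\e\|_{C^{2,\eta}}\leq C_1,
\end{equation}
and such that $u_\e=w_\e-\log\e$ is an admissible solution of (\ref{FY}) for $0<\e\leq\e_0$.
\end{lemma}

\begin{lemma}\label{touch}
Let $u\leq v$ be admissible solutions of (\ref{FY}). If $u=v$ at one point, then $u\equiv v$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{main}.} Let $A\leq\e_0/2$, and consider the continuous function
\[
d(\e)=\min_X(u_\e-u),\qquad0<\e\leq\e_0 .
\]
Since $|w_\e|\leq\frac12$, we have $d(\e)\to+\infty$ as $\e\to0$. On the other hand, by (\ref{minmax}),
\[
\max_Xu\geq-\log A\geq\log2-\log\e_0>\max_Xu_{\e_0},
\]
so $d(\e_0)<0$. Hence $d(\e)=0$ for some $\e$. For this $\e$, the solution $u_\e$ touches $u$ from above, and Lemma \ref{touch} gives
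\begin{equation}\label{equal}
u=u_\e .
\end{equation}
The normalization now reads $A=\e\|e^{-w_\e}\|_{L^\gamma}$. Therefore $|\log(A/\e)|\leq C_1\e\leq\frac12$, and in particular $\e\leq2A$. As $u+\log A=w_\e+\log(A/\e)$, this proves (\ref{est}).

By (\ref{est}), we have $Ae^u=1+O(A)$, $|Du|=O(A)$, and $|i\ddb u|=O(A)$. Hence $e^{-u}|Du|^2=O(A^3)$ and $A\tilde g=(n-1)g+O(A)$. This gives (\ref{est2}) for a small uniform $A_0\leq\e_0/2$. Q.E.D.

\bigskip
\noindent{\it Proof of Lemma \ref{family}.} For $w\in C_0^{2,\eta}$ and a parameter $p=(s,\varphi,\nu)\in\R\times C^{2,\eta}\times C_0^{0,\eta}$, define
\[
\Phi(p,w)=(n-1)\Delta(e^w-\varphi e^{-w})+2ns\,\sigma_2(i\ddb w)+\nu .
\]
Each term has integral zero, and H\"older spaces are Banach algebras, so $\Phi$ is a smooth map into $C_0^{0,\eta}$. We have $\Phi(0,0)=0$, and $D_w\Phi(0,0)=(n-1)\Delta$ is an isomorphism by (a). The implicit function theorem gives a $C^1$ map $W$ on a ball about $p=0$, with bounded derivative, such that $W(0)=0$ and $\Phi(p,W(p))=0$. The ball and the bound depend only on $(X,\omega)$ and $\eta$, since $\Phi$ involves no other data.

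For $\e$ below a uniform constant, set
\[
w_\e=W(\e\alpha,\e^2f,\e\mu).
\]
The bounds (\ref{w}) follow from the chain rule and $w_0=0$. The left hand side of (\ref{FY}) at $u_\e=w_\e-\log\e$ equals $\e^{-1}\Phi\big((\e\alpha,\e^2f,\e\mu),w_\e\big)$, which is zero. Finally, the form (\ref{ell}) associated with $u_\e$ satisfies
\[
\e\tilde g=(n-1)(e^{w_\e}+\e^2fe^{-w_\e})g+2n\alpha\e\big((\Delta w_\e)g-\ddb w_\e\big)=(n-1)g+O(\e).
\]
For a small uniform $\e_0$, this is positive and $C_1\e_0\leq\frac12$. Q.E.D.

\bigskip
\noindent{\it Proof of Lemma \ref{touch}.} Write $E(u)=e^u+fe^{-u}$. Expanding the Laplacian puts (\ref{FY}) in the form
\[
2n\alpha\,\sigma_2(i\ddb u)+(n-1)E(u)\Delta u+B(z,u,\nabla u)=0,
\]
where $B$ is a smooth real function. Let $h=v-u$. Then
\begin{align*}
\sigma_2(i\ddb v)-\sigma_2(i\ddb u)&=\tfrac12\big(T^{j\bar k}[u]+T^{j\bar k}[v]\big)h_{\bar kj},\\
E(v)\Delta v-E(u)\Delta u&=\tfrac12\big(E(u)+E(v)\big)\Delta h+\tfrac12\big(E(v)-E(u)\big)\Delta(u+v).
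\end{align*}
By the fundamental theorem of calculus, $E(v)-E(u)$ and $B(z,v,\nabla v)-B(z,u,\nabla u)$ are linear combinations of $h$ and the components of $\nabla h$, with continuous coefficients. Subtracting the equations for $v$ and $u$, and recalling (\ref{TF}), we obtain
\[
\tfrac12\big(F^{j\bar k}[u]+F^{j\bar k}[v]\big)h_{\bar kj}+\langle Q,\nabla h\rangle+qh=0
\]
for a continuous vector field $Q$ and a continuous function $q$. This equation is elliptic because $u$ and $v$ are admissible. Since $h\geq0$ vanishes at a point, (b) gives $h\equiv0$. Q.E.D.

\bigskip
The coefficients of the last equation depend on the second derivatives of $u$, for which no uniform bound is available at that stage. None is needed, because the conclusion of the strong maximum principle is qualitative.

\section{Non-Degeneracy and Uniqueness}

We end with the question raised in \cite[\S7]{PPZ} of a lower bound for $e^{-2u}\sigma_2(g')$. Such a bound was proved by Fu and Yau \cite{FY} for $n=2$. In higher dimensions it holds for the solutions constructed in \cite{CHZ2,PPZ2}, and we now see that it holds for all admissible solutions.

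\begin{theorem}\label{unique}
There are uniform constants $A_0>0$ and $C$ such that, for each $0<A\leq A_0$, equation (\ref{FY}) has exactly one admissible solution satisfying (\ref{norm}). This solution is smooth, is strictly decreasing in $A$ at every point, and satisfies $g'>0$ and
\begin{equation}\label{nondeg}
\Big|e^{-2u}\sigma_2(g')-\frac{n(n-1)}2\Big|\leq CA^2 .
\end{equation}
\end{theorem}

\noindent{\it Proof.} By Lemma \ref{family}, $\partial_\e u_\e\leq C_1-\e^{-1}<0$. Hence $N(\e)=\|e^{-u_\e}\|_{L^\gamma}$ is continuous and strictly increasing on $(0,\e_0]$. Since $\e/2\leq N(\e)\leq2\e$, it takes each value $A\leq\e_0/2$ exactly once. This gives existence and monotonicity. Uniqueness follows from (\ref{equal}), and smoothness from (d). Finally, (\ref{est}) gives
\[
e^{-u}g'_{\bar kj}=g_{\bar kj}+fe^{-2u}g_{\bar kj}+2n\alpha e^{-u}u_{\bar kj}=g_{\bar kj}+O(A^2),
\]
which implies (\ref{nondeg}), and also $g'>0$ when $A_0$ is small. Q.E.D.

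\end{document}
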